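\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\sub}{\subset}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}

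\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\title[Curve singularities without morsifications]{Smoothable irreducible curve singularities without morsifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct irreducible Gorenstein curve singularities which are smoothable but cannot be deformed to a singular
nodal curve: any small deformation having only smoothable singular points is either smooth or equisingular.
It follows that, in the moduli space of integral curves of arithmetic genus $g$, the boundary of the locus of smooth
curves contains divisors of unicuspidal curves, whose number tends to infinity with $g$. The singularities are limits,
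under rescaling of a local parameter, of dihedral coverings chosen with the help of a Prym theta divisor.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the theory of plane curve singularities rests on the existence of {\it morsifications}, by which we mean
deformations whose general fiber is singular and has only nodes. Morsifications exist for all complete intersection
curve singularities (see \cite{Loo}), and they are the reason why the monodromy group of such a singularity is generated
by Picard--Lefschetz transformations. In higher embedding dimension there is an obvious obstruction: a singularity
with a morsification is smoothable, and Mumford \cite{Mum-path} and Pinkham \cite{Pin} found curve singularities that are not
(see \cite{Stevens} for the present state of this subject). This leaves the question whether every {\it smoothable}
curve singularity has a morsification. In global terms, one asks whether every singular limit of smooth curves is
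a limit of singular nodal curves.

For singularities with many branches a negative answer can be read off from the work on cones over finite sets of points.
For example, a general self-associated set of $18$ points in $\P^8$ is a hyperplane section of a canonical curve of genus $10$
(see \cite{SA}, and also \cite{Stevens}). The cones over such sets depend on $36$ moduli, while their smoothing components
have dimension $37$, so they fill a component of the discriminant. Here the moduli come from the positions of the
tangent lines. An irreducible singularity has only one tangent line, and as far as we know, the question has remained open
for irreducible singularities. We show that the answer is negative for them too, even under the Gorenstein assumption.

\medskip

\noindent
{\bf Theorem A} (=Thm.\ \ref{main-thm}). {\it There exist smoothable irreducible Gorenstein complex curve singularities $O$,
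with arbitrarily large $\delta$-invariant, having the following property. If all singular points of a sufficiently small
deformation of $O$ are smoothable, then this deformation is either smooth or has exactly one singular point, which is
irreducible and has the same value semigroup as $O$. In particular, $O$ has no morsification, and does not deform to
any singular curve that is a local complete intersection.}

\medskip

To state the global version, let $\UU_g$ be the moduli space of triples $(C,p,v)$, where $C$ is an integral projective curve of
arithmetic genus $g\ge 2$, $p$ is a smooth point, and $v\neq 0$ is a tangent vector at $p$. Let $\VV_g\sub\UU_g$ be the closure
of the locus of smooth curves, and let $\pa\VV_g\sub\VV_g$ be the locus of singular curves. The closure of the locus of singular
nodal curves is one irreducible component of $\pa\VV_g$.

\medskip

\noindent
{\bf Theorem B} (=Thm.\ \ref{divisors-thm}). {\it Let $b(g)$ be the number of irreducible divisors in $\VV_g$ whose general point is
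a Gorenstein curve with a single singular point, which is unibranch. Then $b(g)\to\infty$ as $g\to\infty$.}

\medskip

Mumford and Pinkham proved non-smoothability by exhibiting families of singular curves that are too large to lie in
$\pa\VV_g$. We need an equisingular family that does lie in $\pa\VV_g$ and has the largest dimension for which this is possible,
namely $3g-2$. We obtain it from the ${\mathbb G}_m$-action rescaling $v$, which we describe in terms of Laurent expansions at $p$,
as in \cite{Pol}. By \cite{Pin}, the orbit of a smooth curve with Weierstrass semigroup $S$ tends to the monomial curve
of $S$. Nearby orbits of curves with a different semigroup pass close to the monomial curve and then leave it, approaching rational
curves with one cusp. When no deformation of $(C,p)$ preserves $S$, all the $3g-2$ parameters of deformation of $(C,p)$
turn into parameters of the cusp.

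It remains to supply such pointed curves, with $\om_C\simeq\OO_C((2g-2)p)$ in order to get Gorenstein limits. We find them among
coverings ramified at a single point. The idea that a Weierstrass semigroup can force a curve to be a covering is
due to St\"ohr and Torres (see \cite{Torres}), who work with heavily ramified coverings. Ours have very little ramification,
and we use instead the fact that the base curve is defined by equations of small degree. The moduli of the base
are then removed one at a time, by requiring torsion characters to lie on a Prym theta divisor. This step is in the
spirit of the density arguments based on the Betti map (see \cite{ACZ}).

Section \ref{limits-sec} deals with the limits under rescaling and ends with a criterion for the existence of a singularity as in
Theorem A. In Section \ref{cover-sec} we introduce the base curves and their dihedral coverings, and describe the deformations of
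these coverings that keep the semigroup constant. The coverings to which the criterion applies are chosen in
Section \ref{choice-sec}, and Theorems A and B are proved in Sec.\ \ref{proofs-sec}.

\medskip

\noindent
{\it Conventions.} The ground field is $\C$. The {\it genus} $g$ of a numerical semigroup $S\sub\Z_{\ge 0}$ is the number of its gaps.
All gaps are $\le 2g-1$, and $S$ is {\it symmetric} if $2g-1$ is a gap. The Weierstrass semigroup of a smooth pointed curve is
denoted by $S(C,p)$. It is symmetric if and only if $\om_C\simeq\OO_C((2g-2)p)$. An irreducible curve singularity with value semigroup
$S$ has $\delta$-invariant $g$, and it is Gorenstein if and only if $S$ is symmetric (see \cite{Kunz}).

\section{Limits under rescaling}\label{limits-sec}

\subsection{The space $\UU_g$ and its boundary}

The triples $(C,p,v)$ as above form an algebraic stack of finite type, since $C$ is embedded by $\OO_C((2g+1)p)$.
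They have no nontrivial automorphisms. Indeed, an automorphism lifts to the normalization of $C$. If the normalization has
positive genus, then the lift has finite order and fixes $v$, so it is trivial. Otherwise the lift is a translation of $\A^1$ preserving
the preimage of the singular locus, which is finite and nonempty. Thus $\UU_g$ is an algebraic space. The subspace $\VV_g$ is irreducible
of dimension $3g-1$, and so
\begin{equation}\label{boundary-dim-eq}
\dim\pa\VV_g\le 3g-2.
\end{equation}

We will use the standard absence of local-to-global obstructions for reduced curves (see e.g.\ \cite[Lem.\ 2.1]{Smyth}).

\begin{lem}\label{loc-glob-lem}
The natural map from the germ of $\UU_g$ at $(C,p,v)$ to the product of the bases of the miniversal deformations of the singular
points of $C$ is smooth. In particular, $(C,p,v)$ lies in $\VV_g$ if and only if all singular points of $C$ are smoothable.
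\end{lem}

\subsection{Unicuspidal curves as limits of smooth curves}

Let $S$ be a numerical semigroup of genus $g\ge 2$, and let $I$ be the finite set of pairs $(s,b)$, where $s\in S$, $b$ is a gap, and $0<s<b$.
For $\ga=(\ga_{s,b})\in\A^I$ let $W_\ga\sub\C[u]$ be the subspace with the basis
\begin{equation}\label{W-basis-eq}
u^s+\sum_{b:\,(s,b)\in I}\ga_{s,b}u^b, \qquad s\in S.
\end{equation}
It contains $1$ and $u^{2g}\C[u]$. The points $\ga$ for which $W_\ga$ is a subalgebra form a closed subset $K_S\sub\A^I$
(such parameter spaces of subalgebras were introduced in \cite{Ishii}).

For $\ga\in K_S$ let $C_\ga$ be the curve obtained from $\P^1$ by replacing $\Spec\C[u]$ with $\Spec W_\ga$. It has arithmetic genus $g$, and
its only singular point, $u=0$, is unibranch with value semigroup $S$. Marking the point $u=\infty$, with the tangent vector dual to
$d(1/u)$, we get a morphism
\begin{equation}\label{K-map-eq}
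K_S\to\UU_g.
\end{equation}
This morphism is injective, because the coordinate $u$ on the normalization is determined by its zero, its pole and the tangent vector.
Let $K_S^{sm}\sub K_S$ be the preimage of $\VV_g$.

\begin{defi}
A smooth pointed curve $(C,p)$ of genus $g\ge 2$ is {\it isolated} if it is an isolated point of the locus in $M_{g,1}$ where the
Weierstrass semigroup equals $S(C,p)$.
\end{defi}

\begin{prop}\label{limit-prop}
If $S$ is the Weierstrass semigroup of an isolated pointed curve of genus $g$, then $\dim K_S^{sm}\ge 3g-2$.
\end{prop}

\begin{proof}
{\it Step 1: coordinates.} Let $(C_y,p_y)$, $y\in N$, be the Kuranishi family of the given curve $(C_0,p_0)$, where $N$ is a small ball around
$0\in\C^{3g-2}$. Choose a local parameter $t$ at $p_y$ depending holomorphically on $y$, and view $R_y=\OO(C_y\setminus p_y)$ as a subring of
$\C((t))$. For $m\ge 2g-1$ the spaces $H^0(C_y,\OO(mp_y))$ form a vector bundle on $N$. Consider the projection
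$$H^0(C_y,\OO(mp_y))\to\bigoplus_{s\in S,\ s\le m}\C\, t^{-s}.$$
For $m=2g-1$ it is an isomorphism at $y=0$, hence everywhere after shrinking $N$. It is then an isomorphism for all larger $m$,
since every integer $\ge 2g$ is a pole order. Thus $R_y$ has a unique basis of the form
$$f_s=t^{-s}+\sum_{b\in\Z\setminus S}c_{s,b}(y)\,t^{-b},\qquad s\in S,$$
with $c_{s,b}$ holomorphic on $N$. Note that $f_0=1$.

The pole order of $f_s$ is either $s$ or a gap of $S$ greater than $s$. Hence $S(C_y,p_y)=S$ if and only if $c_{s,b}(y)=0$ for all
$(s,b)\in I$. By our assumption, $0$ is an isolated zero of the map
$$c=(c_{s,b})_{(s,b)\in I}:N\to\A^I.$$
So $c$ is finite as a map of germs, and its image is represented by a closed analytic subset $Z$, of pure dimension $3g-2$,
in a ball around $0\in\A^I$.

{\it Step 2: the weighted tangent cone.} For $\eps\in\C$ and $\ga\in\A^I$ set $\eps\cdot\ga=(\eps^{b-s}\ga_{s,b})$. All exponents here are positive,
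so the pairs $(\eps,\ga)$ for which $\eps\cdot\ga$ lies in our ball form an open neighborhood of $\{0\}\times\A^I$. Let $\wt{Z}$ be the closure
in this neighborhood of
$$\{(\eps,\ga)\ |\ \eps\neq 0,\ \eps\cdot\ga\in Z\}.$$
It is an analytic set of pure dimension $3g-1$ containing $(0,0)$. Hence $\Gamma=\wt{Z}\cap\{\eps=0\}$ is an analytic subset of $\A^I$ of
dimension $3g-2$. It is enough to prove that $\Gamma\sub K_S^{sm}$.

{\it Step 3: smoothing.} Let $\ga\in\Gamma$. By the curve selection lemma and the finiteness of $c$, there are holomorphic germs
$\eps(\tau)\not\equiv 0$, $y(\tau)$ and $\ga(\tau)$, taking the values $0$, $0$ and $\ga$ at $\tau=0$, such that $c(y(\tau))=\e ps(\tau)\cdot\ga(\tau)$.
Set $A=\C[[\tau]]$, $F=\C((\tau))$, and substitute $y=y(\tau)$, $t=\eps(\tau)z$. In the series
$$\varphi_s:=\eps^sf_s=z^{-s}+\sum_{b\in\Z\setminus S}\eps^{s-b}c_{s,b}\,z^{-b}$$
the coefficients with $(s,b)\in I$ are equal to $\ga_{s,b}(\tau)$, and those with $b<s$ are divisible by $\tau$.
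So $\varphi_s$ lies in $A[[z]][z^{-1}]$ and reduces modulo $\tau$ to the element \eqref{W-basis-eq}, where $u=1/z$.

The $F$-span of $(\varphi_s)$ is the ring of functions on $C_F\setminus p$, where $(C_F,p)$ is the smooth pointed curve over $F$ given by $y(\tau)$.
The coordinates of an element of this ring in the basis $(\varphi_s)$ are the coefficients of $z^{-s}$, $s\in S$, in its expansion. Therefore
$\WW=\bigoplus_s A\varphi_s$ is the intersection of this ring with $A[[z]][z^{-1}]$. In particular, $\WW$ is an algebra, and so is
$W_\ga=\WW/\tau\WW$. Thus $\ga\in K_S$.

Let $\WW_m$ be the $A$-span of the $\varphi_s$ with $s\le m$. For $m=0$ and for $m\ge 2g-1$ it consists of all elements of $\WW$ with a pole of order $\le m$.
Hence $\RR=\bigoplus_{j\ge 0}\WW_{2gj}$ is a graded algebra, free of finite rank over $A$ in each degree. Its special and generic fibers
are the section rings of $\OO(2gp)$ on $C_\ga$ and on $C_F$. By Nakayama's lemma, lifts of generators of the special fiber generate $\RR$.
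So $\Proj\RR$ is a flat projective family with special fiber $C_\ga$ and generic fiber $C_F$. The marked point and the tangent vector
on $C_\ga$ lift over $A$, and we get $\ga\in K_S^{sm}$.
\end{proof}

\subsection{A criterion}

For a curve singularity $O$ let $B$ be the base of its miniversal deformation. We denote by $B^{sm}\sub B$ the union of the smoothing
components, and by $\pa B^{sm}\sub B^{sm}$ the locus of singular fibers. By the openness of versality, $B^{sm}$ consists of the fibers all of whose
singular points are smoothable.

\begin{prop}\label{criterion-prop}
Let $S$ be the Weierstrass semigroup of an isolated pointed curve. Then there is a smoothable irreducible curve singularity $O$ with value
semigroup $S$, such that the germ $\pa B^{sm}$ has pure codimension $1$ in $B^{sm}$, and every fiber over it has exactly one singular point, which is
irreducible with value semigroup $S$.
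\end{prop}

\begin{proof}
Since \eqref{K-map-eq} is injective, Proposition \ref{limit-prop} shows that the image of $K_S^{sm}$ is a constructible subset of $\pa\VV_g$ of dimension
$\ge 3g-2$. In view of \eqref{boundary-dim-eq}, it contains a nonempty Zariski open subset of $\pa\VV_g$ of pure dimension $3g-2$.
Take a curve $C_\ga$ in this open subset, and let $O$ be its singularity. By Lemma \ref{loc-glob-lem}, the germ of $\UU_g$ at $C_\ga$ maps smoothly
onto $B$, and the germs of $\VV_g$ and $\pa\VV_g$ are the preimages of $B^{sm}$ and $\pa B^{sm}$. All curves in $\pa\VV_g$ near $C_\ga$ come from $K_S$,
so both assertions follow.
\end{proof}

\section{Coverings ramified at one point}\label{cover-sec}

\subsection{The base curves}

Let us say that a numerical semigroup is {\it presented in degrees $\le w$} if it has generators $s_0,\ldots,s_k\le w$ such that the kernel of the
homomorphism
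$$\C[X_0,\ldots,X_k]\to\C[u],\qquad X_i\mapsto u^{s_i},$$
is generated by differences of monomials of weight $\le w$, where $X_i$ has weight $s_i$.

\begin{lem}\label{base-lem}
For arbitrarily large $h$ there exist a smooth pointed curve $(Y,p)$ of genus $h$ and gonality $\ge 6$, and an integer $w$ with $h\ge 2w+3$,
such that $S(Y,p)$ is symmetric and is presented in degrees $\le w$.
\end{lem}

\begin{proof}
Starting from $Y_0=\P^1$ with the coordinate $x_0$, define double coverings $Y_i\to Y_{i-1}$ by
$$x_1^2=x_0^3+c_1,\qquad x_i^2=x_0x_{i-1}+c_i\quad (i\ge 2),$$
where the constants $c_i$ are such that the right-hand sides have simple zeros. By induction, $Y_i$ has one point $p$ at infinity,
where $x_0$ has a pole of order $2^i$, and $x_j$ has a pole of order $2^i+2^{i-j}$ for $1\le j\le i$. Indeed, the right-hand side of the $i$th equation
has a pole of odd order $2^i+1$ on $Y_{i-1}$. Thus $Y_i\to Y_{i-1}$ has $2^i+2$ branch points, and the genus $h_i$ of $Y_i$ satisfies
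$h_i=2h_{i-1}+2^{i-1}$. This gives $h_i=i2^{i-1}$.

The monomials $x_0^mx_1^{e_1}\cdots x_k^{e_k}$ with $m\ge 0$, $e_j\in\{0,1\}$ form a basis of $\OO(Y_k\setminus p)$ and have distinct pole orders.
Any monomial can be reduced to this form using the binomials $X_1^2-X_0^3$ and $X_j^2-X_0X_{j-1}$. Hence $S(Y_k,p)$ is presented in degrees
$\le w=3\cdot 2^k$. It is symmetric, because $dx_0/(x_1\cdots x_k)$ has no zeros or poles on $Y_k\setminus p$.

If a rational function of degree $e$ on $Y_i$ does not come from $Y_{i-1}$, then the Castelnuovo--Severi inequality gives $h_i\le 2h_{i-1}+e-1$, i.e.,
$e\ge 2^{i-1}+1$. By induction, the gonality of $Y_k$ is at least $2^{k-1}+1$. Finally, $h_k-2w=(k-12)2^{k-1}$, so we can take $Y=Y_k$ with any $k\ge 13$.
\end{proof}

Until Sec.\ \ref{proofs-sec} we fix $h$, $w$ and the semigroup $S_0=S(Y,p)$ given by this Lemma. Let $\TT$ be the Teichm\"uller space of pointed curves of
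genus $h$, with the universal family $(Y_y,p)$, $y\in\TT$. Let $Z_0\sub\TT$ be the set of $y$ such that $S(Y_y,p)=S_0$ and $Y_y$ has gonality $\ge 6$.
This is a nonempty locally closed analytic subset.

\subsection{Deformations with constant semigroup}

Let $y\in Z_0$, set $Y=Y_y$, and let $\pi:C\to Y$ be a covering of degree $n$, such that $\pi^{-1}(p)$ is a single point $q$ and $\pi$ is unramified
away from $q$. The covering deforms uniquely together with $(Y,p)$, so we get a map $\Phi$ from the germ of $\TT$ at $y$ to the Kuranishi space of $(C,q)$.
Since $\pi^*(T_Y(-p))=T_C(-q)$, the differential of $\Phi$ is the pull-back map
$$H^1(Y,T_Y(-p))\to H^1(C,T_C(-q)),$$
which is injective because of the trace. Hence $\Phi$ is a closed embedding of germs.

\begin{lem}\label{detect-lem}
Assume that $H^0(C,\OO(nwq))=\pi^*H^0(Y,\OO(wp))$. Then every sufficiently small deformation of $(C,q)$ with the same Weierstrass semigroup
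lies in the image under $\Phi$ of the germ of $Z_0$ at $y$.
\end{lem}

\begin{proof}
We have to prove an inclusion of analytic germs, so it is enough to consider a deformation $(\CC,q)$ over the germ of a disc, with constant
semigroup. Let $A=\C\{\tau\}$, and fix a relative parameter along $q$. The $A$-modules $H_m=H^0(\CC,\OO(mq))$ are free and commute with base change.
For $m\in S(C,q)$ the leading coefficient identifies $H_m/H_{m-1}$ with $A$, and for other $m$ this quotient is zero. By assumption,
the elements of $S(C,q)$ not exceeding $nw$ are the numbers $ns$ with $s\in S_0$, $s\le w$.

Choose $f_i\in H_{ns_i}$ with leading coefficient $1$, and give $f_i$ the weight $s_i$. For each $s\in S_0$ choose a monomial $M_s$ of weight $s$ in the $f_i$,
and let $F_m$ be the $A$-span of the $M_s$ with $s\le m$. Then $F_m$ is free, and $F_m=H_{nm}$ for $m\le w$.

We claim that every monomial of weight $m$ lies in $M_m+F_{m-1}$ (this is the usual criterion for subalgebra bases, cf.\ \cite{RS}).
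For $m\le w$ this follows by comparing the leading coefficients. In general, any two monomials of weight $m$ are connected by a chain of replacements of
$PQ$ with $PQ'$, where $P$, $Q$, $Q'$ are monomials, and $Q$, $Q'$ have the same weight $m'\le w$. Since $Q-Q'\in F_{m'-1}$, the element $P(Q-Q')$ is an $A$-linear
combination of monomials of weight $<m$. The claim follows by induction on $m$.

Thus $\bigoplus_m F_m$ is a finitely generated flat graded $A$-algebra. The restrictions of the $f_i$ to $C$ come from $Y$, so the special fiber of this algebra
is $\bigoplus_m H^0(Y,\OO(mp))$. Therefore $\YY=\Proj\bigoplus_m F_m$ is a flat deformation of $Y$, hence a family of smooth curves of genus $h$.
The element $1\in F_1$ cuts out a section $p$ of $\YY$. The elements $1\in F_1$ and $f_0\in F_{s_0}$ have no common zeros on $\CC$, so the inclusions
$F_m\sub H_{nm}$ define a morphism $\CC\to\YY$, which extends $\pi$, and under which the preimage of $p$ is supported on $q$.

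On each fiber this morphism has degree $n$ and is totally ramified at $q$. The genera are the same as for $\pi$, so by the Riemann--Hurwitz formula
there is no other ramification. Moreover, the functions $M_s$ show that the semigroup of each fiber of $(\YY,p)$ contains $S_0$. It has genus $h$, so
it is equal to $S_0$. Hence $(\CC,q)$ is the image under $\Phi$ of an arc in $Z_0$.
\end{proof}

\subsection{Dihedral coverings}\label{dihedral-sec}

Fix a family of connected unramified double coverings $X_y\to Y_y$ over $\TT$. Let $\iota$ be the involution of $X_y$, $\eta$ the corresponding line bundle of order $2$
on $Y_y$, and $p_1,p_2$ the points over $p$. The compact torus
$$\X=\operatorname{Hom}\bigl(\pi_1(X_y\setminus\{p_1,p_2\}),U(1)\bigr)$$
does not depend on $y$. For $\psi\in\X$ let $\mu(\psi)$ be the value of $\psi$ on a small loop around $p_1$, so that the value at $p_2$ is $\mu(\psi)^{-1}$.
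By a {\it $\psi$-function} we mean a multivalued holomorphic function on $X_y\setminus\{p_1,p_2\}$ with monodromy $\psi$. For $r\in\R$ set
$$d_y(\psi,r)=\dim\{\psi\text{-functions of order}\ \ge -r\ \text{at both}\ p_1\ \text{and}\ p_2\}.$$
This is $h^0$ of a line bundle depending holomorphically on $y$, so it is upper semicontinuous in $y$.

Given $a\in\R$ with $e^{2\pi ia}=\mu(\psi)$, let $L_y(\psi,a)$ be the line bundle of degree $2h-2$ on $X_y$ whose local sections are the $\psi$-functions of order
$\ge a-h+1$ at $p_1$ and of order $\ge -a-h+1$ at $p_2$. Then
\begin{equation}\label{shift-eq}
L_y(\psi,a+1)=L_y(\psi,a)(p_2-p_1),
\end{equation}
\begin{equation}\label{d-L-eq}
h^0(L_y(\psi,a))=d_y(\psi,h-\tfrac12)\quad\text{for}\ |a|<\tfrac12.
\end{equation}
Recall that the unitary characters of $\pi_1(X_y)$ are identified with $\Pic^0(X_y)$. It follows that $(\psi,a)\mapsto(L_y(\psi,a),a)$ is a real-analytic isomorphism from
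the set of pairs as above onto $\Pic^{2h-2}(X_y)\times\R$, depending real-analytically on $y$. For fixed $(\psi,a)$ the dependence on $y$ is holomorphic.

If $f$ has monodromy $\psi$, then $f\cdot\iota^*f$ descends to a multivalued function on $Y_y\setminus p$. Its monodromy $\Nm(\psi)$ is a unitary character of $\pi_1(Y_y)$.
We set
$$\T=\{\psi\in\X\ |\ \Nm(\psi)=1\}.$$
Note that $\iota^*\psi=\psi^{-1}$ for $\psi\in\T$. The norm of $L_y(\psi,a)$ is the twist of $\OO((2h-2)p)$ by $\Nm(\psi)$. So for $y\in Z_0$ we have $\psi\in\T$ if and only if
$\Nm L_y(\psi,a)\simeq\om_{Y_y}$.

We need the following results of Mumford (see \cite{Mum-theta} and \cite[Sec.\ 6, 7]{Mum-Prym}).
\begin{itemize}
\item The set $\Nm^{-1}(\om_{Y_y})\sub\Pic^{2h-2}(X_y)$ has two components, $P_y^+$ and $P_y^-$, on which $h^0$ is even and odd, respectively. The parity is constant in
families, and twisting by $\OO(p_2-p_1)$ interchanges the components.
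\item $P_y^+$ is a torsor over the Prym variety $P_y$, which has dimension $h-1$. The locus $\Xi\sub P_y^+$ where $h^0>0$ is a theta divisor of a principal polarization.
\item If $Y_y$ is not hyperelliptic and $h\ge 5$, then $\dim\operatorname{Sing}\Xi\le h-5$. In particular, $\Xi$ is irreducible.
\end{itemize}
By the first fact and \eqref{shift-eq}, the set of pairs $(\psi,a)$ with $L_y(\psi,a)\in P_y^+$, which is isomorphic to $P_y^+\times\R$, is a covering space of all of $\T$.
Hence $\T$ is a connected torus of real dimension $2h-1$, and $\mu:\T\to U(1)$ is surjective.

Let us call a subgroup $G\sub\T$ {\it admissible} if it has finite odd order $n$ and $\mu|_G$ is injective. Such $G$ is the character group of a cyclic covering
$\wt{C}\to X_y$ of degree $n$, totally ramified over $p_1$, $p_2$ and unramified elsewhere. Since $\iota$ acts on $G$ by inversion and $n$ is odd,
$\wt{C}\to Y_y$ is a Galois covering with the dihedral group of order $2n$. A reflection $\sigma$ in this group lifts $\iota$, so it acts freely and swaps the two points over $p$.
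Therefore
$$C_{G,y}:=\wt{C}/\sigma\to Y_y$$
is a covering of degree $n$, with one point $q$ over $p$, and unramified away from $q$. For $y\in Z_0$ the pull-back of a differential with the divisor $(2h-2)p$ vanishes
only at $q$, so the semigroup $S(C_{G,y},q)$ is symmetric.

Let us decompose functions on $\wt{C}$ according to the characters in $G$. The reflection $\sigma$ interchanges the summands for $\psi$ and $\psi^{-1}$, and acts by $\iota$
on the summand for $\psi=1$. Hence
\begin{equation}\label{h0-eq}
h^0(C_{G,y},\OO(mq))=h^0\bigl(Y_y,\OO(\lfloor m/n\rfloor p)\bigr)+\frac12\sum_{\psi\in G\setminus\{1\}}d_y(\psi,m/n).
\end{equation}

\begin{defi}
Let $G$ be admissible, and let $y\in Z_0$. The pair $(G,y)$ is {\it good} if $d_y(\psi,w)=0$ for all $\psi\in G\setminus\{1\}$. We denote by $Z(G,y)$ the set of
$y'\in Z_0$ such that $S(C_{G,y'},q)=S(C_{G,y},q)$. It is a locally closed analytic subset of $\TT$.
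\end{defi}

\begin{lem}\label{good-lem}
(i) For $\psi\in G\setminus\{1\}$ and $r\in\R$ the function $y'\mapsto d_{y'}(\psi,r)$ is locally constant on $Z(G,y)$.

\noindent
(ii) If $(G,y)$ is good and $y$ is an isolated point of $Z(G,y)$, then the pointed curve $(C_{G,y},q)$ is isolated.
\end{lem}

\begin{proof}
(i) The orders of $\psi$-functions lie in $\frac1n\Z$, so we can assume that $r=m/n$. By \eqref{h0-eq}, our function is one of finitely many upper semicontinuous
functions whose sum is constant on $Z(G,y)$. Hence it is locally constant.

\noindent
(ii) By \eqref{h0-eq} with $m=nw$, the covering $C_{G,y}\to Y_y$ satisfies the assumption of Lemma \ref{detect-lem}. So its small deformations with the same semigroup
come from points of $Z(G,y)$ close to $y$.
\end{proof}

\section{Choice of the covering}\label{choice-sec}

\subsection{Crossing the Prym theta divisor}

In this subsection and the next, $\Delta$ is a disc around $0\in\C$, and $\tau\mapsto y(\tau)$ is a holomorphic embedding of a neighborhood of $\ov{\Delta}$ into $\TT$,
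with the image in $Z_0$.

\begin{lem}\label{open-lem}
There is a nonempty open subset $\Omega\sub\T$ such that for every $\psi\in\Omega$ the function $\tau\mapsto d_{y(\tau)}(\psi,h-\frac12)$ is not constant on $\Delta$.
\end{lem}

\begin{proof}
Set $e=h-1$, and write $P_{y(\tau)}=\C^e/(\Z^e+\Pi(\tau)\Z^e)$ with a holomorphic period matrix $\Pi(\tau)$. We identify $P^+_{y(\tau)}$ with $P_{y(\tau)}$, holomorphically in $\tau$, so that
$\Xi$ is the zero locus of the Riemann theta function $\theta(z,\Pi(\tau))$.

The map $(\psi,a)\mapsto L_y(\psi,a)\ot L_y(1,0)^{-1}$ is a group homomorphism. For $a=0$ it sends a fixed character in the Prym variety to a point with constant real
coordinates. Hence the universal cover of the set of pairs $(\psi,a)$ with $L_y(\psi,a)\in P_y^+$ has coordinates $(a,\alpha,\beta)\in\R\times\R^e\times\R^e$, in which
$L_{y(\tau)}(\psi,a)$ is represented by
\begin{equation}\label{z-eq}
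z(\tau)=z_0(\tau)+a\,s(\tau)+\alpha+\Pi(\tau)\beta.
\end{equation}
Here $z_0$ and $s$ are holomorphic, and by \eqref{shift-eq} we can choose the coordinates so that $2s$ represents $\OO(2p_2-2p_1)\in P_{y(\tau)}$.

It is enough to find $(a,\alpha,\beta)$ with $|a|<\frac12$ for which $\theta(z(\tau),\Pi(\tau))$ has a simple zero at $\tau=0$. Indeed, for all nearby values of $(a,\alpha,\beta)$ this
function will have a zero in $\Delta$ without vanishing identically, and the Lemma will follow from \eqref{d-L-eq}.

Suppose that there are no such $(a,\alpha,\beta)$. Below all quantities are taken at $\tau=0$, and the dot denotes $d/d\tau$. Let $\wt{\Xi}\sub\C^e$ be the preimage of $\Xi$.
Then for all $z\in\wt{\Xi}$ and $|a|<\frac12$ we have
\begin{equation}\label{tangent-eq}
\dot\theta(z)+d\theta_z\bigl(\dot z_0+a\dot s+\dot\Pi\beta\bigr)=0,\qquad \beta=(\im\Pi)^{-1}\im(z-z_0-as),
\end{equation}
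where $\dot\theta(z)$ is the derivative of $\theta(z,\Pi(\tau))$ with $z$ fixed, and the formula for $\beta$ comes from \eqref{z-eq}.

Set $M=\dot\Pi(\im\Pi)^{-1}$. Since $\im z=(z-\ov{z})/2i$, the equation \eqref{tangent-eq} with $a=0$ shows that $z\mapsto d\theta_z(M\ov{z})$ is a holomorphic function on the smooth locus of
$\wt{\Xi}$. Applying $\ov{\pa}$ we get $d\theta_z(M\ov{v})=0$ for every tangent vector $v$ to $\wt{\Xi}$ at $z$. If we view $\xi=d\theta_z$ as a row vector, this says that
$$\xi M\wedge\ov{\xi}=0.$$
The Gauss map of the irreducible ample divisor $\Xi$ is dominant (see \cite[Sec.\ 4.4]{BL}), so this identity holds for all $\xi$ in a nonempty open subset of $\C^e$. It is polynomial in
$\xi$ and $\ov{\xi}$, hence $\xi M\wedge\xi'=0$ for all $\xi$ and $\xi'$. As $e\ge 2$, we get $M=0$. Thus $\dot\Pi=0$. Now the coefficient of $a$ in \eqref{tangent-eq} gives $d\theta_z(\dot s)=0$ for all
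$z\in\wt{\Xi}$, so $\dot s=0$.

It remains to see that $\dot\Pi$ and $\dot s$ cannot both vanish. Note that $\Pi$ and $s$ are restrictions of holomorphic functions on $\TT$. Let $Y=Y_{y(0)}$.
Since $Y$ has gonality $\ge 6$, the line bundle $\om_Y\ot\eta$ is very ample: otherwise $\eta$ would be a difference of two effective divisors of degree $2$, and $Y$ would have
a pencil of degree $\le 4$. Also, the Clifford index of $Y$ is at least the gonality minus $3$ (see \cite{CM}), so it is $\ge 3$.
By \cite[Thm.\ 1]{GL}, a very ample line bundle $L$ on $Y$ with $\deg L\ge 2h+1-2h^1(L)-\operatorname{Cliff}(Y)$ is normally generated. Hence, as observed in \cite{LS},
the multiplication map
$$S^2H^0(Y,\om_Y\ot\eta)\to H^0(Y,\om_Y^{\ot 2})$$
is surjective. This map is the codifferential of the Prym period map (see \cite[Sec.\ 7]{Beau}). So $\dot\Pi=0$ implies that the nonzero tangent vector $\dot y$ keeps $Y$ fixed and
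only moves the point $p$. The derivative of $s$ in this direction is a nonzero multiple of the evaluation at $p$, viewed as a functional on $H^0(Y,\om_Y\ot\eta)$. It is nonzero,
since $\om_Y\ot\eta$ has no base points. This contradicts $\dot s=0$.
\end{proof}

\subsection{Counting torsion characters}

Let $\Sigma\sub\X$ be the set of $\psi$ such that $d_{y(\tau)}(\psi,w)>0$ for some $\tau\in\ov{\Delta}$.

\begin{lem}\label{count-lem}
For every $\chi\in\X$ the number of $\psi\in\X$ such that $\psi^\ell=1$ and $\chi\psi\in\Sigma$ is $O(\ell^{4w+3})$ as $\ell\to\infty$.
\end{lem}

\begin{proof}
Let $f\neq 0$ be a $\psi$-function on $X_{y(\tau)}$ having orders $\nu_1,\nu_2\ge -w$ at $p_1,p_2$, and let $x_1,\ldots,x_j$ be its other zeros, listed with multiplicities.
The residue theorem for $df/f$ gives $\nu_1+\nu_2+j=0$. Hence $j\le 2w$ and $|\nu_1|\le w$. For $a=\nu_1+h-1$ we can view $f$ as a section of $L_{y(\tau)}(\psi,a)$, which gives
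$$L_{y(\tau)}(\psi,a)\simeq\OO\bigl(x_1+\ldots+x_j+(2h-2-j)p_2\bigr).$$
So $\psi$ is the value of a real-analytic function at the point $(\tau,x_1,\ldots,x_j,a)$, and this point lies in a fixed compact subset of a manifold of real dimension $2j+3\le 4w+3$.
It follows that $\Sigma$ can be covered by $O(\ell^{4w+3})$ sets whose diameter, in an invariant metric on $\X$, is less than the distance between any two distinct $\ell$-torsion points.
\end{proof}

\begin{prop}\label{isolated-prop}
There exists a good pair $(G,y)$ such that the pointed curve $(C_{G,y},q)$ is isolated.
\end{prop}

\begin{proof}
Good pairs exist, since we can take $G=\{1\}$. Choose one for which the dimension $d$ of $Z(G,y)$ at $y$ is minimal. By Lemma \ref{good-lem}(ii), it is enough to show that $d=0$.

Assume that $d>0$. Being good is an open condition on $y$, so we can assume that $y$ is a smooth point of $Z(G,y)$. Let $N\sub Z(G,y)$ be an open neighborhood of $y$,
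which is a manifold of dimension $d$, such that $(G,y')$ is good for all $y'\in N$. Choose a disc $\Delta$ as above with the image in $N$, and let $\Omega$ and $\Sigma$ be the corresponding sets.

Let $\ell$ be a large prime not dividing $2|G|$. Since $\T$ is a connected torus of dimension $2h-1$, the open set $\Omega$ contains at least $c\,\ell^{2h-1}$ points $\psi$ with $\psi^\ell=1$,
where $c>0$ does not depend on $\ell$. Of these, $O(\ell^{2h-2})$ satisfy $\mu(\psi)=1$. By Lemma \ref{count-lem}, the number of those for which $\chi\psi^j\in\Sigma$ for some $\chi\in G$ and
some $0<j<\ell$ is $O(\ell^{4w+4})$, and $4w+4\le 2h-2$. So there is $\psi\in\Omega$ of order $\ell$ having neither of these two properties. Then the subgroup
$G'=G\times\langle\psi\rangle$ is admissible, and $(G',y(\tau))$ is good for all $\tau\in\Delta$.

By Lemma \ref{open-lem}, there is a point $y'$ of our disc at which the function $d_{\bullet}(\psi,h-\frac12)$ on $N$ is not locally constant. Let us apply Lemma \ref{good-lem}(i) to $G'$.
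For the characters in $G$, together with \eqref{h0-eq}, it shows that near $y'$ the set $Z(G',y')$ is contained in $Z(G,y')=Z(G,y)$, hence in $N$. For $\psi$ it shows that
$Z(G',y')$ does not contain a neighborhood of $y'$ in $N$. Therefore $Z(G',y')$ has dimension $<d$ at $y'$, which contradicts the choice of $(G,y)$.
\end{proof}

\subsection{The singularities and their divisors}\label{proofs-sec}

\begin{thm}\label{main-thm}
There exist symmetric numerical semigroups $S$ of arbitrarily large genus for which there is a singularity $O$ as in Proposition \ref{criterion-prop}.
Such $O$ is smoothable, irreducible and Gorenstein. Any small deformation of $O$ having only smoothable singular points is either smooth or has exactly one singular point,
which is irreducible with value semigroup $S$. No singular small deformation of $O$ is a local complete intersection.
\end{thm}

\begin{proof}
Take $S=S(C_{G,y},q)$, with $(G,y)$ as in Proposition \ref{isolated-prop}. This semigroup is symmetric (see Sec.\ \ref{dihedral-sec}). Its genus is at least $h$,
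which can be made arbitrarily large by Lemma \ref{base-lem}. All assertions except the last one now follow from Proposition \ref{criterion-prop}.

Suppose that there are singular local complete intersection fibers over points arbitrarily close to the origin of $B$. Such a fiber can be deformed to a curve with exactly one node
and no other singular points. By the openness of versality, such curves then occur over points of $\pa B^{sm}$ arbitrarily close to the origin. This is impossible, since a node has two branches.
\end{proof}

\begin{thm}\label{divisors-thm}
Let $S$ be a semigroup of genus $\delta$ as in Theorem \ref{main-thm}. For every $g\ge\delta$ there is an irreducible divisor in $\VV_g$ whose general point is a curve with exactly one singular point,
which is unibranch with value semigroup $S$. Hence $b(g)\to\infty$.
\end{thm}

\begin{proof}
The completed local ring of $O$ is a subring of $\C[[u]]$ containing $u^{2\delta}\C[[u]]$. So, by pinching a smooth curve of genus $g-\delta$ at one point, we get an integral curve $C$ of arithmetic genus $g$
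whose only singularity is $O$. Choose $p$ and $v$ on $C$. By Lemma \ref{loc-glob-lem}, the germs of $\VV_g$ and $\pa\VV_g$ at $(C,p,v)$ are the preimages of $B^{sm}$ and $\pa B^{sm}$ under a smooth map.
Thus any component of $\pa\VV_g$ through this point is a divisor, and all curves in it near $C$ have a single singular point, which is unibranch with value semigroup $S$. This is a constructible condition,
so it holds at the general point of the component. Different semigroups give different divisors, and Theorem \ref{main-thm} provides infinitely many semigroups.
\end{proof}

\begin{rems}
1. The proof does not exhibit an explicit semigroup, and all of our examples have $\delta\ge 13\cdot 2^{12}$. We do not know the least $\delta$-invariant, or the least embedding dimension, of a smoothable
irreducible curve singularity without a morsification.

\noindent
2. Theorem \ref{main-thm} describes only the smoothing components. We make no assertion about the fibers over other components of $B$. Such fibers contain non-smoothable singular points,
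and we do not know whether they can also contain nodes.

\noindent
3. Pflueger suggested in \cite[Sec.\ 1.1]{Pfl} that the loci of constant Weierstrass semigroup in $M_{g,1}$ always have codimension at most $2g$. The auxiliary curves of
Proposition \ref{isolated-prop} do not satisfy this bound.
\end{rems}

\begin{thebibliography}{99}

\bibitem{ACZ} Y.~Andr\'e, P.~Corvaja, U.~Zannier, {\it The Betti map associated to a section of an abelian scheme}, Invent. Math. 222 (2020), 161--202.

\bibitem{Beau} A.~Beauville, {\it Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 309--391.

\bibitem{BL} C.~Birkenhake, H.~Lange, {\it Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem{SA} {\it Canonical curves from self-associated points}, preprint, arXiv:2612.13979.

\bibitem{CM} M.~Coppens, G.~Martens, {\it Secant spaces and Clifford's theorem}, Compositio Math. 78 (1991), 193--212.

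\bibitem{GL} M.~Green, R.~Lazarsfeld, {\it On the projective normality of complete linear series on an algebraic curve}, Invent. Math. 83 (1986), 73--90.

\bibitem{Ishii} S.~Ishii, {\it Moduli of subrings of a local ring}, J. Algebra 67 (1980), 504--516.

\bibitem{Kunz} E.~Kunz, {\it The value-semigroup of a one-dimensional Gorenstein ring}, Proc. Amer. Math. Soc. 25 (1970), 748--751.

\bibitem{LS} H.~Lange, E.~Sernesi, {\it Quadrics containing a Prym-canonical curve}, J. Algebraic Geom. 5 (1996), 387--399.

\bibitem{Loo} E.~Looijenga, {\it Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. 77, Cambridge Univ. Press, 1984.

\bibitem{Mum-theta} D.~Mumford, {\it Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.

\bibitem{Mum-Prym} D.~Mumford, {\it Prym varieties I}, in {\it Contributions to analysis}, Academic Press, 1974, 325--350.

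\bibitem{Mum-path} D.~Mumford, {\it Pathologies IV}, Amer. J. Math. 97 (1975), 847--849.

\bibitem{Pfl} N.~Pflueger, {\it On non-primitive Weierstrass points}, arXiv:1608.05666.

\bibitem{Pin} H.~Pinkham, {\it Deformations of algebraic varieties with ${\mathbb G}_m$ action}, Ast\'erisque 20 (1974).

\bibitem{Pol} A.~Polishchuk, {\it Moduli of curves, Gr\"obner bases, and the Krichever map}, Adv. Math. 305 (2017), 682--756.

\bibitem{RS} L.~Robbiano, M.~Sweedler, {\it Subalgebra bases}, in {\it Commutative algebra (Salvador, 1988)}, Lecture Notes in Math. 1430, Springer, 1990, 61--87.

\bibitem{Smyth} D.~I.~Smyth, {\it Modular compactifications of the space of pointed elliptic curves II}, Compos. Math. 147 (2011), 1843--1884.

\bibitem{Stevens} J.~Stevens, {\it Non-smoothable curve singularities}, arXiv:2504.00854.

\bibitem{Torres} F.~Torres, {\it On certain $N$-sheeted coverings and numerical semigroups which cannot be realized as Weierstrass semigroups}, arXiv:alg-geom/9407012.

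\end{thebibliography}

\end{document}
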